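\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{cite,times}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Hp}{H^1_{\rm p}(\Omega)}

\begin{document}

\title[Time-domain scattering by periodic structures]{A short proof of
well-posedness and stability for time-domain scattering by periodic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the time-domain scattering of a plane wave by a diffraction
grating with bounded measurable coefficients. We give a short proof of the
theorems of Gao and Li on the problem with a transparent boundary condition.
The solution is written as a single Duhamel integral for a unitary group on an
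infinite cylinder. Existence, stability, and the a priori estimates with
explicit dependence on time are all read off from this formula.
\end{abstract}
\maketitle

\section{Introduction}

We consider the scattering of a transient electromagnetic plane wave by a
structure which is periodic in one direction and invariant in another. For the
physical background and the time-harmonic theory of such gratings, we refer to
\cite{Petit, BDC}.

In the time domain, a shift of time makes the field periodic at the price of
mixed space-time derivatives in the wave equation \cite{VSK}. Fan and Monk
\cite{FM}, extending work of Mathis, solved the resulting equation in the
infinite strip by the Laplace transform. They obtained exponentially weighted
$L^2$ bounds in time for volume sources. Gao and Li \cite{GL} reduced the
problem to a bounded cell by a transparent boundary condition (TBC). They proved
well-posedness, together with estimates which are pointwise in time and explicit
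in the final time. Their proof applies the Lax--Milgram lemma, inverts the
Laplace transform, carries the sign of the boundary operator into the time
domain by the Parseval identity, and then runs four energy or test function
arguments. Later work includes a Galerkin analysis of biperiodic structures in
compressed coordinates \cite{BHLW} and a study of perfectly matched layers
\cite{CGL}.

Our goal is a simpler proof of the main results of \cite{GL}, which are Theorems
3.3 and 3.4 in the numbering of its arXiv version. It rests on two observations.
First, the TBC problem is the restriction to the cell of a problem on the
infinite cylinder, in which the boundary datum is a surface source. Second, when
that problem is written as a first-order system, the mixed derivatives become
off-diagonal entries of a positive definite matrix in front of $\partial_t$. The
evolution is therefore unitary, and one formula, \eqref{formula} below, gives
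the solution and all the estimates. The nonlocal boundary operator enters none
of the time-domain estimates, and no energy identity, Parseval identity, or
approximation argument is needed. We also obtain continuity of the solution in
the energy space and uniqueness in a larger class.

The ingredients have precedents. The strip formulation is used in \cite{FM}. The
time-shifted first-order Maxwell system and an energy estimate for it are
studied by Viquerat, Schmitt, and Scheid \cite{VSS}. Placing all material
coefficients in front of $\partial_t$, next to a skew-adjoint spatial operator,
is the viewpoint of Picard \cite{Picard}. The closest work in method is that of
Hassell, Qiu, S\'anchez-Vizuet, and Sayas \cite{HQSS} on retarded acoustic
potentials, from which we take the idea of combining a group of isometries with
an elliptic lifting of the boundary data. For uniqueness we use the multiplier
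of Bamberger and Ha Duong \cite{BH}, as do \cite{FM, GL}. Our contribution is
the way these ideas are combined for the TBC problem. No result of these papers
is assumed. We quote only textbook facts: the trace theorem, the Riesz
representation theorem, Stone's theorem, and the Paley--Wiener--Schwartz
theorem.

Section \ref{PF} describes the model and the TBC. Section \ref{RP} contains the
main results and their proofs. Section \ref{CL} gives some closing remarks.

\section{Problem formulation}\label{PF}

In this section we fix the setting, which is that of \cite{GL}.

\subsection{A model problem}

Let $S=(\mathbb R/\Lambda\mathbb Z)\times\mathbb R$ be the cylinder with
coordinates $(x,z)$, so that functions on $S$ are $\Lambda$-periodic in $x$. For
$h_2<h_1$, define the subsets
\[
\Omega=\{h_2<z<h_1\},\quad \Omega_1=\{z>h_1\},\quad \Omega_2=\{z<h_2\},\quad
\Gamma_j=\{z=h_j\}.
\]
The permittivity $\varepsilon$ and the permeability $\mu$ are measurable
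functions on $S$, bounded above and below by positive constants. They take
constant values $\varepsilon_j,\mu_j$ in $\Omega_j$ and satisfy
$\varepsilon\mu\geq\varepsilon_1\mu_1$. For an incident angle
$\theta\in(0,\pi)$, let $c_1=\sqrt{\varepsilon_1\mu_1}\cos\theta$ and
$c_2=\sqrt{\varepsilon_1\mu_1}\sin\theta$. Then
\begin{equation}\label{pos}
\varepsilon\mu-c_1^2\geq c_2^2>0\quad\text{in } S.
\end{equation}

In TE polarization the electric field satisfies
$\varepsilon\partial_t^2E=\nabla\cdot(\mu^{-1}\nabla E)$. The TM case follows by
exchanging $\varepsilon$ and $\mu$. The shifted field
$U(x,z,t)=E(x,z,t+c_1(x-\Lambda))$ is periodic in $x$ and solves
\begin{equation}\label{wave}
(\varepsilon-c_1^2\mu^{-1})\partial_t^2U=\nabla\cdot(\mu^{-1}\nabla U)
-c_1\bigl(\mu^{-1}\partial_{tx}U+\partial_x(\mu^{-1}\partial_tU)\bigr).
\end{equation}
The shifted incident wave $U^{\rm inc}$ is smooth and independent of $x$, and it
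vanishes in $\overline\Omega$ for $t<0$.

We write $\Hp$ for the periodic Sobolev space and $\Hp'$ for its antidual. Let
$u_n$ be the coefficient of $e^{\ii\alpha_nx}$, $\alpha_n=2\pi n/\Lambda$, in
the Fourier series of $u$, and set
\[
\|u\|^2_{H^{\lambda}(\Gamma_j)}=\Lambda\sum_{n\in\mathbb Z}
(1+\alpha_n^2)^\lambda|u_n|^2,\qquad
\langle u,v\rangle_{\Gamma_j}=\Lambda\sum_{n\in\mathbb Z}u_n\bar v_n .
\]
The trace map $\Hp\to H^{1/2}(\Gamma_j)$ is bounded. For a final time $T>0$ we
abbreviate
\[
\|\rho\|_1=\|\rho\|_{L^1(0,T;H^{-1/2}(\Gamma_1))},\qquad
\|\rho\|_\infty=\max_{0\leq t\leq T}\|\rho(t)\|_{H^{-1/2}(\Gamma_1)}.
\]
The constants implied by $\lesssim$ depend only on $\Lambda$, $h_1-h_2$,
$\theta$, and the bounds for $\varepsilon$ and $\mu$. In particular, they do not
depend on $T$.

The Laplace transform in $t$ is denoted by $\breve u(s)=\mathscr L(u)(s)$, where
$s_1=\re s>0$. We call a Banach space valued function of $s$ \emph{polynomially
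bounded} if it is holomorphic and $O((1+|s|)^m)$, for some $m$, in some right
half-plane. By the Paley--Wiener--Schwartz theorem \cite[Theorem 43.1]{Treves},
these functions are exactly the Laplace transforms of distributions which vanish
for $t<0$. After a translation in time, it gives for any such distribution $R$
that
\begin{equation}\label{PW}
R=0\ \text{ for } t<T\quad\Longleftrightarrow\quad
e^{sT}\breve R(s)\ \text{ is polynomially bounded}.
\end{equation}

\subsection{Transparent boundary condition}

The boundary operators are built from the roots in the following lemma.

\begin{lemm}\label{root}
For $s_1>0$, $n\in\mathbb Z$, and $j=1,2$, the equation
\[
\beta^2=\varepsilon_j\mu_js^2+(\alpha_n+\ii c_1s)^2
\]
has exactly one root $\beta=\beta_j^{(n)}(s)$ with $\re\beta<0$. It is
holomorphic in $s$, and $\re(\bar s\beta)<0$.
\end{lemm}

\begin{proof}
By \eqref{pos}, $\re(\bar s\beta^2)=s_1\bigl((\varepsilon_j\mu_j-c_1^2)|s|^2
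+\alpha_n^2\bigr)>0$. Hence $\beta^2\notin(-\infty,0]$, which defines the root
and makes it holomorphic. The last claim follows from
$2\re\beta\,\re(\bar s\beta)=\re(\bar s\beta^2)+s_1|\beta|^2>0$.
\end{proof}

The Dirichlet-to-Neumann operators are
\[
\mathscr B_j(s)u=\sum_{n\in\mathbb Z}\beta_j^{(n)}(s)\,u_ne^{\ii\alpha_nx},
\qquad \mathscr T_j=\mathscr L^{-1}\circ\mathscr B_j\circ\mathscr L .
\]
Since $|\beta_j^{(n)}|\lesssim|s|+|\alpha_n|$, the function $\mathscr B_j(s)$ is
polynomially bounded in the operator norm from $H^{1/2}(\Gamma_j)$ to
$H^{-1/2}(\Gamma_j)$. By \eqref{PW}, $\mathscr T_j$ is well defined and causal:
on $t<T$, the distribution $\mathscr T_jU$ depends only on the values of $U$ for
$t<T$. With $\nu_j$ the outward normal of $\Omega$, the TBC reads
\begin{equation}\label{TBC}
\partial_{\nu_1}U=\mathscr T_1U+\rho\quad\text{on }\Gamma_1,\qquad
\partial_{\nu_2}U=\mathscr T_2U\quad\text{on }\Gamma_2 .
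\end{equation}
In the scattering problem, $\rho=\partial_zU^{\rm inc}-\mathscr T_1U^{\rm inc}$,
which equals $(\partial_z+c_2\partial_t)U^{\rm inc}$ because
$\beta_1^{(0)}=-c_2s$. Thus $\rho$ is smooth and $\rho(0)=0$. We treat more
generally any datum such that
\begin{equation}\label{data}
\rho\in W^{1,1}(0,T;H^{-1/2}(\Gamma_1)),\qquad\rho(0)=0 .
\end{equation}

\section{The reduced problem}\label{RP}

The reduced problem consists of \eqref{wave} in $\Omega\times(0,T)$, the TBC
\eqref{TBC}, and the initial conditions $U=\partial_tU=0$ at $t=0$. As usual, it
is understood weakly. A function $U\in L^2(0,T;\Hp)$, extended by zero, is a
\emph{solution} if, for every $v\in\Hp$,
\begin{multline}\label{weak}
\partial_t^2\int_\Omega(\varepsilon-c_1^2\mu^{-1})U\bar v
+\int_\Omega\mu^{-1}\nabla U\cdot\nabla\bar v
+c_1\partial_t\int_\Omega\mu^{-1}(\partial_xU\,\bar v-U\partial_x\bar v)\\
-\sum_{j=1}^2\mu_j^{-1}\langle\mathscr T_jU,v\rangle_{\Gamma_j}
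=\mu_1^{-1}\langle\rho,v\rangle_{\Gamma_1}
\end{multline}
in the sense of distributions on $(-\infty,T)$, with $\rho=0$ for $t<0$. The
initial conditions are encoded by imposing \eqref{weak} across $t=0$.

\subsection{The problem in the $s$-domain}

For $Q=\Omega,\Omega_1,\Omega_2$, or $S$, let
\[
b_Q(u,v)=\int_Q\Bigl[(\varepsilon-c_1^2\mu^{-1})s^2u\bar v
+\mu^{-1}\nabla u\cdot\nabla\bar v
+c_1s\mu^{-1}(\partial_xu\,\bar v-u\partial_x\bar v)\Bigr].
\]
Define the polynomially bounded family of operators $P(s):\Hp\to\Hp'$ by
\[
\langle P(s)u,v\rangle=b_\Omega(u,v)
-\sum_{j=1}^2\mu_j^{-1}\langle\mathscr B_j(s)u,v\rangle_{\Gamma_j}.
\]
The left-hand side of \eqref{weak} is
$\langle\mathscr L^{-1}(P\breve U),v\rangle$. We need two facts about $P$, the
first for uniqueness and the second for existence.

\begin{lemm}\label{sdom}
{\rm (i)} If $s_1\geq1$, then $\|u\|_{\Hp}\lesssim|s|\,\|P(s)u\|_{\Hp'}$ for all
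$u\in\Hp$.

{\rm (ii)} Let $s_1>0$ and $\eta\in H^{-1/2}(\Gamma_1)$. If $u\in H^1(S)$
satisfies $b_S(u,v)=\langle\eta,v\rangle_{\Gamma_1}$ for all $v\in H^1(S)$, then
$\langle P(s)(u|_\Omega),v\rangle=\langle\eta,v\rangle_{\Gamma_1}$ for all
$v\in\Hp$.
\end{lemm}

\begin{proof}
(i) The function $\partial_xu\,\bar u-u\partial_x\bar u$ is purely imaginary.
Lemma \ref{root} and \eqref{pos} therefore give the inequality
\[
\re\bigl(\bar s\langle P(s)u,u\rangle\bigr)\geq
s_1\int_\Omega\bigl[(\varepsilon-c_1^2\mu^{-1})|su|^2+\mu^{-1}|\nabla u|^2\bigr]
\gtrsim\|u\|^2_{\Hp},
\]
which implies the claim.

(ii) The coefficients are constant in $\Omega_j$, so
\[
b_{\Omega_j}(u,v)=\Lambda\mu_j^{-1}\sum_{n\in\mathbb Z}
\int\bigl(u_n'\bar v_n'+(\beta_j^{(n)})^2u_n\bar v_n\bigr)\dd z,
\]
where the integrals are over $z>h_1$ or $z<h_2$. Test functions supported in
$\Omega_j$ show that $u_n''=(\beta_j^{(n)})^2u_n$ on this half-line. As $u_n$ is
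square integrable, $u_n(z)=u_n(h_j)e^{\beta_j^{(n)}|z-h_j|}$. Integration by
parts in each term yields
\[
b_{\Omega_j}(u,v)=-\mu_j^{-1}\langle\mathscr B_j(s)u,v\rangle_{\Gamma_j},
\qquad v\in H^1(S).
\]
Hence $b_S(u,v)=\langle P(s)(u|_\Omega),v|_\Omega\rangle$. This proves (ii),
since every element of $\Hp$ extends to $H^1(S)$ by reflection and cutoff.
\end{proof}

\subsection{Well-posedness in the time domain}

The equation for $E$ comes from the system
$\varepsilon\partial_tE=\nabla\cdot\boldsymbol p$,
$\mu\partial_t\boldsymbol p=\nabla E$, and the time shift replaces $\partial_x$
by $\partial_x-c_1\partial_t$. This suggests writing \eqref{wave} as
$M\partial_tw=Lw$ for $w=(U,\boldsymbol p)$, where
\[
M=\begin{pmatrix}\varepsilon&c_1&0\\ c_1&\mu&0\\ 0&0&\mu\end{pmatrix},\qquad
L(u,\boldsymbol p)=(\nabla\cdot\boldsymbol p,\nabla u),\qquad
\dom L=H^1(S)\times H({\rm div},S).
\]
By \eqref{pos}, the bounded symmetric matrix $M$ is uniformly positive definite.
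Let $X$ be the space $L^2(S)^3$ with the equivalent inner product
$(M\cdot,\cdot)_{L^2}$. Since $C_0^\infty(S)$ is dense in $H^1(S)$, the closed
operators $\nabla$ and $-\nabla\cdot$ are adjoints of each other. Thus $L$ is
skew-adjoint in $L^2(S)^3$, and $A=M^{-1}L$ is skew-adjoint in $X$. By Stone's
theorem \cite[Section 1.10]{Pazy}, a skew-adjoint operator generates a strongly
continuous unitary group, here denoted by $e^{tA}$.

The next lemma is standard (cf.\ \cite[Section 4.2]{Pazy}); we include its
proof.

\begin{lemm}\label{duh}
Let $g\in W^{1,1}(0,T;X)$ and $w(t)=\int_0^te^{(t-\tau)A}g(\tau)\dd\tau$. Then
$w\in C^1([0,T];X)\cap C([0,T];\dom A)$ and
\begin{equation}\label{diff}
w'(t)=Aw(t)+g(t)=e^{tA}g(0)+\int_0^te^{(t-\tau)A}g'(\tau)\dd\tau .
\end{equation}
Moreover, for $0\leq t\leq T$,
\begin{equation}\label{bounds}
\begin{aligned}
\|w(t)\|_X&\leq\|g\|_{L^1(0,T;X)},\\
\|w'(t)\|_X+\|Aw(t)\|_X&\leq3\bigl(\|g(0)\|_X+\|g'\|_{L^1(0,T;X)}\bigr).
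\end{aligned}
\end{equation}
\end{lemm}

\begin{proof}
Continue $g$ by $g(T)$ for $t>T$. Differentiating
$w(t)=\int_0^te^{\tau A}g(t-\tau)\dd\tau$ shows that $w'$ is the last expression
in \eqref{diff}, which is continuous. As $h\to0^+$,
\[
\frac{e^{hA}-I}{h}\,w(t)=\frac{w(t+h)-w(t)}{h}
-\frac1h\int_t^{t+h}e^{(t+h-\tau)A}g(\tau)\dd\tau\longrightarrow w'(t)-g(t),
\]
so $w(t)\in\dom A$ and $Aw=w'-g$. The bounds follow from unitarity and from
$\|g(t)\|_X\leq\|g(0)\|_X+\|g'\|_{L^1(0,T;X)}$.
\end{proof}

\begin{theo}\label{main}
Assume \eqref{data}. The reduced problem has exactly one solution $U$ in
$L^2(0,T;\Hp)$. It satisfies $U(0)=\partial_tU(0)=0$ and
\[
U\in C([0,T];\Hp)\cap C^1([0,T];L^2(\Omega))\subset
L^2(0,T;\Hp)\cap H^1(0,T;L^2(\Omega)).
\]
If also $\partial_t^2\rho\in L^1(0,T;H^{-1/2}(\Gamma_1))$, then
$U\in C^1([0,T];\Hp)$ and
\begin{equation}\label{ST}
\max_{0\leq t\leq T}\bigl(\|\partial_tU\|_{L^2(\Omega)}
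+\|\partial_t\nabla U\|_{L^2(\Omega)^2}\bigr)\lesssim
\|\rho\|_1+\|\partial_t\rho\|_\infty+\|\partial_t^2\rho\|_1 .
\end{equation}
\end{theo}

\begin{proof}
\emph{Uniqueness.} Let $U$ be a solution with $\rho=0$. By \eqref{weak} and
\eqref{PW}, $e^{sT}P(s)\breve U(s)$ is polynomially bounded. By Lemma
\ref{sdom}(i), so is $e^{sT}\breve U(s)$. Then \eqref{PW} gives $U=0$ for $t<T$.

\emph{Existence.} Continue $\rho$ by $\rho(T)$ for $t>T$. The Riesz theorem
defines $\phi(t)\in H^1(S)$ through
\begin{equation}\label{lift}
\int_S\bigl(\nabla\phi\cdot\nabla\bar v+\phi\bar v\bigr)
=\mu_1^{-1}\langle\rho,v\rangle_{\Gamma_1},\qquad v\in H^1(S).
\end{equation}
By the trace theorem, $\rho(t)\mapsto\phi(t)$ is a fixed bounded linear map from
$H^{-1/2}(\Gamma_1)$ to $H^1(S)$. Set
\[
g(t)=M^{-1}\Bigl(\int_0^t\phi(\tau)\dd\tau,\,\boldsymbol 0\Bigr)
-\bigl(0,\nabla\phi(t)\bigr),
\]
so that $g(0)=0$, and define $U$ as the first component of
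\begin{equation}\label{formula}
w(t)=\int_0^te^{(t-\tau)A}g(\tau)\dd\tau .
\end{equation}
Lemma \ref{duh} applies on every finite interval. It gives the asserted
continuity and initial values of $U$, and it shows that $w$, $w'$, and $Aw$ grow
at most polynomially in $t$.

We may thus take the Laplace transform of $w'=Aw+g$ for $s_1>0$. Write
$\breve w=(u,\boldsymbol p)\in\dom A$ and
$\boldsymbol q=(q_1,q_2)=s\boldsymbol p+\nabla\breve\phi$. After multiplication
by $M$, the transformed equation is
\[
\varepsilon su+c_1q_1=\nabla\cdot\boldsymbol p+s^{-1}\breve\phi,\qquad
\mu\boldsymbol q=\nabla u-c_1s\,(u,0).
\]
Multiply the first equation by $s\bar v$ with $v\in H^1(S)$, integrate by parts,
and use \eqref{lift}:
\[
\int_S\bigl[(\varepsilon s^2u+c_1sq_1)\bar v+\boldsymbol q\cdot\nabla\bar v\bigr]
=\int_S\bigl(\nabla\breve\phi\cdot\nabla\bar v+\breve\phi\bar v\bigr)
=\mu_1^{-1}\langle\breve\rho,v\rangle_{\Gamma_1}.
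\]
By the second equation, the left-hand side equals $b_S(u,v)$. Lemma
\ref{sdom}(ii) now gives
$\langle P(s)\breve U,v\rangle=\mu_1^{-1}\langle\breve\rho,v\rangle_{\Gamma_1}$
for all $v\in\Hp$, which is the Laplace transform of \eqref{weak}. By causality,
the restriction of $U$ to $\Omega\times(0,T)$ is a solution.

\emph{Stability.} The last two components of $MAw$ are $\nabla U$, so
$\|\nabla U\|_{L^2(S)^2}\lesssim\|Aw\|_X$. Hence \eqref{bounds} and the
definition of $g$ give, for $0\leq t\leq T$,
\begin{align}
\|U(t)\|_{L^2(S)}&\lesssim(1+T)\|\rho\|_1,\label{E0}\\
\|\partial_tU(t)\|_{L^2(S)}+\|\nabla U(t)\|_{L^2(S)^2}
&\lesssim\|\rho\|_1+\|\partial_t\rho\|_1.\label{E1}
\end{align}
Suppose now that $\partial_t^2\rho$ is integrable, so that
$g'\in W^{1,1}(0,T;X)$ and $g'(0)=-(0,\nabla\phi'(0))$. By \eqref{diff}, $w'$ is
given by \eqref{formula} with $g'$ in place of $g$. Lemma \ref{duh} applied to
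$g'$ yields $\partial_tU\in C([0,T];H^1(S))$ and
\begin{equation}\label{E2}
\|\nabla\partial_tU(t)\|_{L^2(S)^2}\lesssim
\|\partial_t\rho\|_\infty+\|\partial_t\rho\|_1+\|\partial_t^2\rho\|_1 .
\end{equation}
It remains to remove $\|\partial_t\rho\|_1$. For $0\leq t\leq T-1$, Taylor's
formula reads
\[
\partial_t\rho(t)=\rho(t+1)-\rho(t)
-\int_0^1(1-\tau)\,\partial_t^2\rho(t+\tau)\dd\tau ,
\]
and the other $t\in[0,T]$ fill an interval of length at most one. Therefore
$\|\partial_t\rho\|_1\leq2\|\rho\|_1+\|\partial_t^2\rho\|_1
+\|\partial_t\rho\|_\infty$. Inserting this in \eqref{E1} and \eqref{E2} proves
\eqref{ST}.
\end{proof}

\subsection{A priori estimates}

The estimates under minimal regularity of the datum are already contained in
\eqref{E0} and \eqref{E1}.

\begin{theo}\label{apriori}
Assume \eqref{data}. For every $T>0$, the solution of the reduced problem
satisfies
\begin{align}
\|U\|_{L^\infty(0,T;L^2(\Omega))}+\|\nabla U\|_{L^\infty(0,T;L^2(\Omega)^2)}
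&\lesssim T\|\rho\|_1+\|\partial_t\rho\|_1,\label{ES1}\\
\|U\|_{L^2(0,T;L^2(\Omega))}+\|\nabla U\|_{L^2(0,T;L^2(\Omega)^2)}
&\lesssim T^{3/2}\|\rho\|_1+T^{1/2}\|\partial_t\rho\|_1.\label{ES2}
\end{align}
\end{theo}

\begin{proof}
By \eqref{E0} and \eqref{E1}, the left-hand side of \eqref{ES1} is
$\lesssim(1+T)\|\rho\|_1+\|\partial_t\rho\|_1$. This is enough if $T\geq1$. If
$T\leq1$, then $\rho(0)=0$ gives $\|\rho\|_1\leq\|\partial_t\rho\|_1$, and
\eqref{ES1} follows again. Finally, \eqref{ES2} follows from \eqref{ES1} and
$\|\cdot\|_{L^2(0,T)}\leq T^{1/2}\|\cdot\|_{L^\infty(0,T)}$.
\end{proof}

The condition $\rho(0)=0$ holds in \cite{GL} because the incident wave is smooth
and causal. It cannot be dropped. In a homogeneous medium with $\rho=1$ for
$t>0$, the solution is $U=(2c_2)^{-1}\max\{t-c_2(h_1-z),0\}$. As $T\to0$, the
left-hand side of \eqref{ES1} is then of order $T^{1/2}$, while the right-hand
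side is of order $T^2$.

\section{Conclusion}\label{CL}

We have recovered the well-posedness theorem, the stability estimate, and both a
priori estimates of \cite{GL} from one Duhamel integral, with constants
independent of the final time and with no smoothness of the coefficients. The
proof shows a little more than was stated: the energy bound \eqref{E1} holds on
the whole cylinder and has no factor of $T$. The assumption
$\varepsilon\mu\geq\varepsilon_1\mu_1$ was used only through a positive lower
bound for $\varepsilon\mu-c_1^2$, which is exactly the condition that the matrix
$M$ be uniformly positive definite.

\end{document}
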